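# Local potentials for trace-free symmetric double forms in odd dimensions, and the Lanczos problem above four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that in five dimensions, for an analytic metric of any signature with generic Weyl tensor, every analytic Weyl candidate has a local Lanczos potential. The corresponding result is obtained for trace-free symmetric $(m,m)$-forms in $2m+1$ dimensions, for every $m\ge2$. We also settle the remaining cases of the problem for the Weyl tensor itself. A generic metric has no Lanczos potential in any dimension $n\ge6$, and the five-dimensional Kaluza–Klein monopole has none near its centre.

## 1. Introduction.

A *Weyl candidate* is a tensor $W_{abcd}$ with the algebraic properties of the Weyl tensor $C_{abcd}$. A *Lanczos potential* [1] for it is a trace-free tensor $L_{abc}=L_{[ab]c}$, with $L_{[abc]}=0$, such that

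$$W^{ab}{}_{cd}=2L^{ab}{}_{[c;d]}+2L_{cd}{}^{[a;b]}-\frac{4}{n-2}\,\delta^{[a}_{[c}\Bigl(L^{b]e}{}_{d];e}+L_{d]e}{}^{b];e}\Bigr).\tag{1}$$

The right hand side is the Weyl part of $4L_{ab[c;d]}$. Local existence for $n=4$ was proved by Bampi and Caviglia [2], and by other methods in [3], [4]. Edgar [5] used dimensionally dependent identities to extend it to trace-free symmetric $(m,m)$-forms in exactly $2m$ dimensions, for analytic data.

Above four dimensions the known results are negative. Edgar and Höglund [6] found constraints on $W_{abcd}$ in spaces of constant curvature for $n\ge5$, and in conformally flat spaces for $n\ge6$. In [7] they gave special metrics with $n\ge7$ whose own Weyl tensor has no potential, and left $n=5,6$ open. Edgar and Senovilla [8], [9] then obtained potentials in all dimensions by changing the equation: their potential for a Weyl candidate has five indices. The homological treatment in [10] concerns a different problem, for adjoints of linearised operators.

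There was one indication in the other direction. Bampi and Caviglia remarked in passing that a related problem, without the cyclic identities, should be generically solvable for $n=5$. The status of this remark was left unresolved in [6, §4], and five-dimensional existence is rejected in [5].

In this paper we retain the original equation and prove the following.

* In five dimensions, every analytic Weyl candidate has a local Lanczos potential if the metric is analytic and its Weyl tensor is generic (Theorem 1).
* Edgar's theorem extends from $2m$ to $2m+1$ dimensions for generic curvature and all $m\ge2$. The only obstruction is that the totally antisymmetric part of the form must be closed (Theorem 2).
* No metric has such an existence property when $n\ge3m$ (Theorem 3).
* The Weyl tensor itself has no potential for generic metrics with $n\ge6$, nor for one explicit vacuum metric with $n=5$ (Theorems 4 and 5).

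The existence proofs rest on one observation. Gauge transformations of the flat equation change the curved equation by an algebraic term, and this term can supply the components which the derivatives miss.

Throughout, *generic* means outside a proper algebraic subset. We check algebraic statements in an orthonormal frame of the complexified tangent space. A non-zero polynomial remains non-zero on each real form, so this covers all signatures.

## 2. Potentials in Five Dimensions.

We begin with notation valid for all $m$ and $n$. Write a $(p,q)$-form as a polynomial of bidegree $(p,q)$ in anticommuting variables $\theta^a,\varphi^a$, and put

$$i_a=\partial/\partial\theta^a,\qquad j_a=\partial/\partial\varphi^a,\qquad D=\varphi^a\nabla_a .$$

For the natural scalar product, $i_a$ and $j_a$ are the transposes of multiplication by $\theta^a$ and $\varphi^a$. A form is trace-free if $\sum i_aj_a$ annihilates it, and it satisfies the cyclic identity if $\sum\theta^aj_a$ does. An $(m,m)$-form is symmetric if the exchange $\theta\leftrightarrow\varphi$ multiplies it by $(-1)^m$. We use three spaces:

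* $\mathcal S_m$, the trace-free symmetric $(m,m)$-forms;
* $\mathcal W_m$, the elements of $\mathcal S_m$ satisfying the cyclic identity;
* $\mathcal L_m$, the trace-free $(m,m-1)$-forms satisfying the cyclic identity.

Let $\pi_{\mathcal S}$ and $\pi_{\mathcal W}$ be the orthogonal projections. Up to constant factors, the potential equation of [5] and its version with cyclic identities are

$$U=\pi_{\mathcal S}DH,\qquad\qquad W=\pi_{\mathcal W}DL .\tag{2}$$

For $m=2$ the second equation is (1).

Contracting an element of $\mathcal S_m$ with a vector gives a trace-free form, and contracting an element of $\mathcal W_m$ gives an element of $\mathcal L_m$. By transposition, $\pi_{\mathcal S}DK$ depends only on the trace-free part of $K$, and $\pi_{\mathcal W}DK$ only on its part in $\mathcal L_m$. It therefore suffices to solve (2) with an unrestricted $(m,m-1)$-form $K$.

For any $(m,m-2)$-form $F$, the Ricci identity and the first Bianchi identity give

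$$D^2F=\pm\tfrac12R_{abcd}\,\varphi^a\varphi^b\theta^c\,i^dF ,\tag{3}$$

where the sign depends on conventions. So if we put $K=H+DF$, then $DK$ contains no derivatives of $F$. The next lemma deals with systems of this kind.

**Lemma 1.** *Let $P(H,F)=A^a\partial_aH+BH+EF$ have analytic matrix coefficients. Suppose that, for a covector $\xi\neq0$ at $p$, the map $(H,F)\mapsto\xi_aA^aH+EF$ has rank $\rho$. Then there are $\rho$ components of $P$ which can be made equal, near $p$, to arbitrary analytic functions by an analytic choice of $H$ and $F$.*

*Proof.* Take coordinates with $dx^0=\xi$ at $p$, and choose a non-zero $\rho\times\rho$ minor of $(A^0,E)$. Let $H',F'$ be the unknowns belonging to its columns, and set the others to zero. Near $p$, the equations belonging to its rows can be solved for $\partial_0H'$ and $F'$ in terms of the data, $H'$, and $\partial_aH'$ with $a\ne0$. The equations for $\partial_0H'$ form a Cauchy–Kovalevskaya system. The remaining equations then define $F'$. ∎

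Now let $m=2$, so that $F$ is a 2-form. By (3), $\pi_{\mathcal W}D^2F$ is a non-zero constant multiple of $F\cdot C$, the infinitesimal rotation of the Weyl tensor by $F$. In four dimensions this term appears in the discussion of gauge in [5].

Let $\xi$ be non-null. The elements of $\mathcal W_2$ orthogonal to the image of the symbol of $\pi_{\mathcal W}D$ are those with $X_{abcd}\xi^d=0$. These are the Weyl candidates of the hyperplane $\xi^\perp$. The map which $F$ induces into the cokernel of the symbol is therefore, up to a factor,

$$\Phi_\xi(F)=\text{the Weyl part, in }\xi^\perp,\text{ of }(F\cdot C)|_{\xi^\perp}.\tag{4}$$

Here $C$ can be replaced by any algebraic curvature tensor $R$ with Weyl part $C$.

For $n=5$ there are ten 2-forms and ten Weyl candidates on $\xi^\perp$. Thus Lemma 1 solves (1) as soon as $\det\Phi_\xi\ne0$, and we need only show that this determinant is not identically zero.

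For later use we set up the calculation for any $n=N+1$. Take $\xi=e_0$, and let the other indices run from $1$ to $N$. The *type* of a tensor component is the set of indices which occur in it exactly once. Taking the Weyl part preserves types, since it commutes with the reflections $e_a\mapsto-e_a$. A curvature tensor $w$ on $\xi^\perp$ has zero Weyl part precisely when

$$\begin{aligned}&w_{abab}=P_a+P_b\quad(a\ne b)\ \text{ for some numbers }P_a,&&\text{(5a)}\\&w_{acbc}\ \text{ is independent of }c\notin\{a,b\}\quad(a\ne b),&&\text{(5b)}\\&w_{abcd}=0\ \text{ for distinct }a,b,c,d.&&\text{(5c)}\end{aligned}$$

There is no summation in these conditions. We shall use curvature tensors whose only independent components are

$$R_{abab}=r_{ab}=r_{ba},\qquad R_{0bcd}=T_{bcd}=T_{b[cd]},\qquad T_{[bcd]}=0 .\tag{6}$$

Put $w=(F\cdot R)|_{\xi^\perp}$. Up to overall signs,

$$F=e_a\wedge e_b:\qquad w\text{ has type }\{a,b\},\qquad w_{acbc}=r_{ac}-r_{bc};\tag{7}$$

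$$F=e_0\wedge v:\qquad w_{abcd}=v_aT_{bcd}-v_bT_{acd}+v_cT_{dab}-v_dT_{cab}.\tag{8}$$

For $N=4$, choose $r_{12}+r_{34}$, $r_{13}+r_{24}$ and $r_{14}+r_{23}$ to be distinct, and let

$$T_{212}=T_{323}=T_{213}=T_{312}=T_{214}=T_{412}=1,$$

with the other independent components zero. For $F=e_0\wedge v+\sum_{a<b}F_{ab}\,e_a\wedge e_b$ we find

$$w_{1212}=2v_1,\qquad w_{2323}=2v_2,\qquad w_{1423}=-v_3,\qquad w_{1324}=-v_4,$$

and the other independent components of type $\emptyset$ vanish.

Suppose that $\Phi_\xi(F)=0$. Then (5a) gives $v_1=v_2=0$, and (5c) gives $v_3=v_4=0$. Finally (5b) and (7) give $F_{ab}=0$. So $\det\Phi_\xi$ is a non-zero polynomial in $C$, and we have proved:

**Theorem 1.** *Let $g$ be an analytic five-dimensional metric of any signature. Suppose that $\det\Phi_\xi\ne0$ for some non-null covector $\xi$ at $p$, as is the case when the Weyl tensor at $p$ is generic. Then every analytic Weyl candidate, and in particular the Weyl tensor, has an analytic Lanczos potential (1) near $p$.*

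## 3. Potentials in Odd Dimensions.

Let $n=2m+1$ with $m\ge2$, and again write $\xi=e_0$ and $N=2m$. The transpose of the operator (3) is a multiple of

$$Q_R=R_{abcd}\,\theta^a\,i^b\,j^c\,j^d .$$

To apply Lemma 1 we need the common kernel of $j_0$ and $Q_R$.

**Lemma 2.** *There is an algebraic curvature tensor $R$ such that every $X\in\mathcal S_m$ with $j_0X=0$ and $Q_RX=0$ is totally antisymmetric.*

*Proof.* Since $X$ is symmetric, it contains neither $\theta^0$ nor $\varphi^0$. Take $R$ of the form (6), and put $t_b=i_bj_b$ (no sum). The terms of $Q_RX$ without and with $\theta^0$ vanish separately:

$$\sum_{a\ne b}r_{ab}\,(\theta^aj_a)\,t_b\,X=0,\tag{9}$$

$$\sum_{b,c,d}T_{bcd}\,i_bj_cj_d\,X=0.\tag{10}$$

Write $X=\sum X_A$ according to type $A\subset\{1,\dots,N\}$. Each $X_A$ is symmetric and trace-free. We order monomials by increasing index. Those of type $A$ then span a tensor product of $N$ two-dimensional spaces. The $a$-th factor has basis $\theta^a,\varphi^a$ if $a\in A$, and basis $\theta^a\varphi^a,1$ if $a\notin A$.

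Each factor carries the standard representation of $\mathfrak{sl}_2$. (The two resulting actions, inside and outside $A$, are familiar from Howe duality [11] and from the Hubbard model [12].) The operator $t_b$ is a lowering operator on the factor $b$ if $b\notin A$, and is zero if $b\in A$.

In a monomial of degree $N$, as many indices occur twice as do not occur at all. Hence $X_A$ has weight zero for the diagonal $\mathfrak{sl}_2$ acting on the factors outside $A$. It is annihilated by the trace $\sum t_b$, so it is invariant under this action. Two consequences follow, for distinct $b,c\notin A$:

(i) if $t_bX_A=0$, then $X_A=0$;

(ii) if $t_bt_cX_A=0$, then $X_A$ is antisymmetric in the factors $b,c$.

Indeed, the hypotheses say that the contraction of $X_A$ with $u$, or with $u\otimes u$, vanishes for one non-zero covector $u$ of the two-dimensional space. By invariance it vanishes for every $u$.

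*The choice of $r$.* The operator in (9) preserves types. Fix a non-empty proper subset $A$, and pick $a\in A$ and $b\notin A$. Suppose for the moment that $r_{ab}=r_{ba}=1$ are the only non-zero entries. Then (9) and its image under $\theta\leftrightarrow\varphi$ say that both $\theta^aj_a$ and $\varphi^ai_a$ annihilate $t_bX_A$. They have no common kernel on the factor $a$. So $t_bX_A=0$, and $X_A=0$ by (i).

Thus (9) forces $X_A=0$ for one choice of $r$, and hence for generic $r$. There are finitely many subsets, so a single $r$ serves for all of them. We are left with

$$X=X_\emptyset+X_I,\qquad I=\{1,\dots,N\}.$$

*The choice of $T$.* Put $y_{cd}=i_cj_d+i_dj_c$. The symmetry in $c,d$ shows that each operator $j_by_{cd}$ has the form in (10) with $T_{[bcd]}=0$. We may therefore take (10) to be

$$\Bigl(j_1y_{22}+j_2y_{33}+\sum_{d=3}^Nj_1y_{2d}+j_3y_{14}\Bigr)X=0,\tag{11}$$

where the last term is omitted if $m=2$.

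On $X_\emptyset$ the terms of (11) produce the types $\{1\}$, $\{2\}$, $\{1,2,d\}$ and $\{1,3,4\}$. On $X_I$ the first two terms vanish, and the others produce the complements of $\{1,2,d\}$ and $\{1,3,4\}$. The sets which occur are all different. Hence each term annihilates $X_\emptyset$ and $X_I$ separately.

The first two terms give $t_1t_2X_\emptyset=t_2t_3X_\emptyset=0$. By (ii), $X_\emptyset$ is antisymmetric in three two-dimensional factors, so it vanishes.

Next, $j_1y_{2d}X_I=0$, and by symmetry $i_1y_{2d}X_I=0$. Every monomial of $y_{2d}X_I$ contains $\theta^1$ or $\varphi^1$, so $y_{2d}X_I=0$. On type $I$, the operator $y_{cd}$ is, up to sign, the contraction of the factors $c,d$ with the antisymmetric bilinear form. Therefore $X_I$ is symmetric in the factors $2,\dots,N$.

If $m\ge3$, the last term of (11) shows in the same way that $X_I$ is symmetric in the factors $1,4$. All its coefficients are then equal. If $m=2$, a coefficient depends only on whether the monomial begins with $\theta^1$ or $\varphi^1$, and invariance under $\theta\leftrightarrow\varphi$ makes the two values equal.

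In both cases $X$ is a multiple of the $(m,m)$ part of $\prod_{a=1}^N(\theta^a+\varphi^a)$. This is the volume form of $\xi^\perp$, regarded as a double form. ∎

Let $\pi_0$ be the projection onto the elements of $\mathcal S_m$ with no totally antisymmetric part. By Lemma 2 and transposition, the map

$$(H,F)\mapsto\pi_0(\varphi^0H+D^2F)$$

is surjective for one curvature tensor, and hence for a generic one. Given an analytic $U\in\mathcal S_m$, Lemma 1 provides $K=H+DF$ with $\pi_0DK=\pi_0U$. For odd $m$ we have $\pi_0=\pi_{\mathcal S}$, and we are finished.

For even $m$, the totally antisymmetric part of $\pi_{\mathcal S}DK$ is a constant multiple of the exterior derivative of the totally antisymmetric part of $K$. So the totally antisymmetric part of $U$ must be closed. If it is, then $U-\pi_{\mathcal S}DK$ is a closed $2m$-form, locally equal to $d\beta$. Regarding $\beta$ as an $(m,m-1)$-form, $\pi_{\mathcal S}D\beta$ is a non-zero constant multiple of $d\beta$. Adding a multiple of $\beta$ to $K$ completes the solution.

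**Theorem 2.** *Let $m\ge2$, and let $g$ be an analytic metric of any signature in $2m+1$ dimensions whose Riemann tensor at $p$ is generic. An analytic trace-free symmetric $(m,m)$-form $U$ has an analytic trace-free $(m,m-1)$-form potential near $p$,*

$$U=\pi_{\mathcal S}DH,$$

*if and only if its totally antisymmetric part is closed. For odd $m$ this condition is empty.*

On $\mathcal W_m$ the Ricci tensor plays no role. To see this, write

$$(h\wedge l)_{abcd}=h_{ac}l_{bd}+h_{bd}l_{ac}-h_{ad}l_{bc}-h_{bc}l_{ad}$$

for symmetric $h$ and $l$. Then

$$Q_{g\wedge P}=-2\,(P^{cd}i_cj_d)(\theta^aj_a)-2\,(P_a{}^d\,\theta^aj_d)(i^bj_b),$$

and this annihilates $\mathcal W_m$. Applying Lemmas 1 and 2 with $\pi_{\mathcal W}$ in place of $\pi_0$ gives:

**Corollary 2:1.** *Let $g$ be an analytic metric in $2m+1\ge5$ dimensions whose Weyl tensor at $p$ is generic. Then every analytic $W\in\mathcal W_m$ equals $\pi_{\mathcal W}DL$ near $p$, for an analytic $L\in\mathcal L_m$.*

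The dimension cannot be raised indefinitely. For $n\geq 2m$, Weyl's dimension formula gives

$$\frac{\dim\mathcal L_m}{\dim\mathcal W_m}=\frac{2m(n-2m+2)}{(n-2m+1)(n-m+3)} .$$

The denominator exceeds the numerator by $(n-2m+3)(n-3m+1)$, which is positive for $n\ge3m$.

The $k$-jet of $\pi_{\mathcal W}DL$ depends linearly on the $(k+1)$-jet of $L$. For $n\ge3m$ and large $k$,

$$\binom{n+k+1}{n}\dim\mathcal L_m<\binom{n+k}{n}\dim\mathcal W_m ,$$

so this linear map is not surjective. Also, if $W\in\mathcal W_m$ satisfies the first equation in (2), then applying $\pi_{\mathcal W}$ shows that it satisfies the second. Hence:

**Theorem 3.** *If $n\ge3m$, then for every smooth metric and every point $p$ there is a smooth $W\in\mathcal W_m$ with no smooth potential (2) near $p$. It can be taken analytic if the metric is analytic.*

In particular, Theorem 2 does not extend to $m=1$, and Theorem 1 does not extend to any metric with $n\ge6$.

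## 4. The Weyl Tensor in Six and More Dimensions.

Theorem 3 does not decide whether the Weyl tensor itself has a potential. To decide this we shall vary the metric as well as the potential. We need one more algebraic fact.

**Lemma 3.** *Let $n\ge6$. For generic $(C,\xi)$, the map $\Phi_\xi$ is injective. Moreover, for every non-zero trace-free symmetric $l$ on $\xi^\perp$, there is a symmetric $h$ such that the Weyl part of $h\wedge l$ is not in the image of $\Phi_\xi$.*

*Proof.* Injectivity is a Zariski open condition. Where it holds, so is the second condition, because $l$ ranges over a complex projective space. It is therefore enough to give one example.

Use (6) with $N\ge5$, and put $r_{ab|cd}=r_{ac}-r_{bc}-r_{ad}+r_{bd}$ for distinct indices. Choose $r$ so that all these numbers are non-zero and

$$r_{45|12}\,r_{25|13}\,r_{35|14}\ne r_{45|13}\,r_{25|14}\,r_{35|12}.\tag{12}$$

This is possible because the linear form $r_{45|12}$ is proportional to none of the factors on the right. Let $T_{bab}=1$ when $b\equiv a+1\pmod N$, with the other independent components zero.

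By (7) and (8), $\Phi_\xi(F)$ has no components with four distinct indices. In type $\emptyset$ we have $w_{abab}=2v_a$ for $b\equiv a+1$, and $w_{abab}=0$ for non-adjacent pairs. The complement of an $N$-cycle is connected and contains an odd cycle, so (5a) forces $P_a=0$ for all $a$. Thus, if $\Phi_\xi(F)$ has no part of type $\emptyset$, then $v=0$. Together with (7) and $r_{ab|cd}\ne0$, this proves injectivity.

Suppose now that the Weyl part of $h\wedge l$ lies in the image for every $h$. The components with four distinct indices show that $l$ is diagonal, with entries $l_c$.

Take $h_{ab}=h_{ba}=1$ for one pair $a\ne b$, and all other entries zero. Then $h\wedge l$ has type $\{a,b\}$, and $(h\wedge l)_{acbc}=l_c$. The corresponding $F$ has $v=0$, so there are numbers $\lambda_{ab}$ with

$$l_c-l_d=\lambda_{ab}\,r_{ab|cd}\qquad(a,b,c,d\text{ distinct}).$$

If the $l_c$ were all distinct, the identity

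$$\frac{l_1-l_2}{l_1-l_3}\cdot\frac{l_1-l_3}{l_1-l_4}\cdot\frac{l_1-l_4}{l_1-l_2}=1$$

would contradict (12). So $l_c=l_d$ for some $c\ne d$. For any other index $e$, choose $a,b\notin\{c,d,e\}$. Then $\lambda_{ab}=0$, and so $l_e=l_c$. Since $l$ is trace-free, $l=0$. ∎

Fix a signature and coordinates, and put

$$s=\dim\mathcal L_2=\tfrac13n(n^2-4),\qquad k=ns,\qquad \mathcal E(g,K)=\pi_{\mathcal W}(DK-R).$$

Let $\mathcal G$ be the set of $(k+2)$-jets of metrics at the origin for which there is a $(k+1)$-jet of a $(2,1)$-form $K$ with two properties:

* the $k$-jet of $\mathcal E(g,K)$ vanishes;
* the part $L$ of $K$ in $\mathcal L_2$ is non-zero at the origin.

By the Tarski–Seidenberg theorem, $\mathcal G$ is semi-algebraic. We claim that it has no interior points.

Suppose that it has. A semi-algebraic surjection has a semi-algebraic section, and a semi-algebraic map on an open set is smooth on a dense open subset [13]. So on some open set of metric jets we can choose $K$ to depend smoothly on $g$. Fix a jet in this set whose Weyl tensor satisfies Lemma 3 for generic $\xi$, and represent $g$ and $K$ by polynomials.

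Let $\mathcal V$ be the space of $k$-jets of $\pi_{\mathcal W}\,\delta\mathcal E$, over all variations $\delta g=h$ and $\delta K=\kappa$. We estimate its dimension in two ways.

*Upper bound.* Differentiating the section shows that for every $h$ there is a $\kappa$ for which the $k$-jet of $\delta\mathcal E$ vanishes. Hence all of $\mathcal V$ is obtained with $h=0$. In that case only the $\mathcal L_2$ part of $\kappa$ contributes, so

$$\dim\mathcal V\le s\binom{n+k+1}{n}.\tag{13}$$

*Lower bound.* Up to terms algebraic in $h$, the variation of the Riemann tensor is $D\kappa_h$, where $\kappa_h$ is a constant multiple of $\nabla_{[a}h_{b]c}$. Putting $\kappa=\kappa_h+H+DF$, we get

$$\pi_{\mathcal W}\,\delta\mathcal E=\pi_{\mathcal W}\bigl(DH+(\delta D)K+D^2F\bigr)+\text{terms algebraic in }h .\tag{14}$$

This has the form required by Lemma 1, with $H$ and $h$ as the differentiated unknowns.

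When $a,d$ lie in $\xi^\perp$, the symbol of $\delta\Gamma^e{}_{da}$ is $-\frac12\xi^eh_{da}$. The contribution of $h$ to the cokernel of the symbol of $\pi_{\mathcal W}D$ is therefore a non-zero constant multiple of the Weyl part of $h\wedge l$, where

$$l_{bc}=\xi^aL_{a(bc)}\big|_{\xi^\perp}.$$

The trace and totally antisymmetric parts of $K$ contribute nothing, and $l$ is trace-free.

For generic $\xi$ we have $l\ne0$. Otherwise the polynomial $L_{abc}\xi^av^bv^c$ would be divisible by $\xi_av^a$, with a quotient linear in $v$. Setting $\xi=v$ shows that this quotient is zero. Then $L$ would be totally antisymmetric, and hence zero.

By Lemma 3, the rank in Lemma 1 is at least

$$\dim\mathcal W_2-\dim\mathcal W_2(\xi^\perp)+\binom n2+1=\frac{n(n+1)(2n-5)}{6}+\binom n2+1=s+1 .$$

Consequently

$$\dim\mathcal V\ge(s+1)\binom{n+k}{n}.\tag{15}$$

Together, (13) and (15) give $k+1\le ns$, which is false. So $\mathcal G$ has no interior points, and it lies in the zero set of a non-zero polynomial.

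Multiply this polynomial by the numerator of a non-trivial component of $C_{abcd}$, regarded as a rational function of the jet of $g$. Suppose that $C$ has a smooth potential $L$ on some open set. The first factor vanishes wherever $L\ne0$, and the second vanishes in the interior of the set where $L=0$. By continuity the product vanishes on the whole open set.

**Theorem 4.** *For each $n\ge6$ and each signature, there is a non-zero polynomial in the metric components and finitely many of their derivatives which vanishes on every open set where the Weyl tensor has a smooth Lanczos potential. Thus, if the jet of $g$ at $p$ is generic, the Weyl tensor has no smooth Lanczos potential near $p$.*

## 5. An Exceptional Five-Dimensional Spacetime.

It remains to ask whether genericity can be dropped from Theorem 1 when $W=C$. Consider the Kaluza–Klein monopole [14], [15], which is the product of a time axis with the Riemannian Taub–NUT space:

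$$g=-dt^2+dx^2+r^2(\sigma_1^2+\sigma_2^2+w^2\sigma_3^2),\qquad r^2=\frac{1-w}{w^2},\qquad\dot w=-2w(1-w).\tag{16}$$

Here a dot denotes $r\,\partial/\partial x$. The $\sigma_i$ are left-invariant forms on $SU(2)$ with $d\sigma_i=2\sigma_j\wedge\sigma_k$, and $(ijk)$ is always a cyclic permutation. The metric is Ricci-flat, and it is analytic at the centre $w=1$.

Use the frame $e^0=dx$, $e^1=r\sigma_1$, $e^2=r\sigma_2$, $e^3=rw\sigma_3$. Then $\dot r=(2-w)r$ and

$$de^i=r^{-1}(h_i\,e^0\wedge e^i+2n_i\,e^j\wedge e^k),\qquad h_i=(2-w,\,2-w,\,w),\quad n_i=(w^{-1},w^{-1},w).$$

Put $\Sigma^i_\pm=e^0\wedge e^i\pm e^j\wedge e^k$. The connection forms are determined by $d\Sigma^i+A^j\wedge\Sigma^k-A^k\wedge\Sigma^j=0$. They are $A^i_\pm=r^{-1}p_i^\pm e^i$ with $p_i^\pm=\pm h_i+n_i-n_j-n_k$, that is,

$$p_i^+=(2-2w,\ 2-2w,\ 2w-2/w),\qquad p_i^-=(-2,\,-2,\,-2/w).$$

With $c_i=(1,1,-2)$, the curvature $dA^i+A^j\wedge A^k$ equals $4w(1-w)r^{-2}c_i\Sigma_+^i$ for the upper sign, and zero for the lower sign.

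Suppose that $C$ has a smooth potential $K$ near a point with $w=1$. This point is fixed by a compact group of isometries. The group is generated by the left translations, together with the right translations which rotate $(\sigma_1,\sigma_2)$ or reverse $(\sigma_2,\sigma_3)$. By averaging we may take $K$ to be invariant. By adding a trace term we may also take its Taub–NUT part to be trace-free.

With $a,b,c$ tangent to the Taub–NUT factor, invariance gives $K_{abt}=0$ and

$$K_{abc}=L^+_{abc}+L^-_{abc},\qquad L^\pm=r^{-1}\kappa_\pm\sum_ic_i\,\Sigma^i_\pm\otimes e^i,\tag{17}$$

$$K_{tab}=S_{ab}=\mathrm{diag}(S_0,S_1,S_1,S_3),\qquad K_{tat}=V_a=r\,v\,e^0_a ,$$

where all coefficients are functions of $t$ and $w$.

The potential equation says that the symmetric part of $DK-R$ has the form $g\wedge P$. Its components give three conditions:

(a) the four-dimensional Weyl part of $D(L^++L^-)$ equals $C$;

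(b) the trace-free part of $\nabla_{[a}S_{b]c}$ is a constant multiple of $\partial_t(L^++L^-)$;

(c) the trace-free Ricci part of $D(L^++L^-)$ is a constant linear combination of the trace-free parts of $\partial_tS_{ab}$ and $\nabla_{(a}V_{b)}$.

Up to normalisation, the four-dimensional derivatives are

$$DL^\pm=r^{-2}\sum_i\Sigma^i_\pm\otimes(\alpha^\pm_i\,e^0\wedge e^i+\beta^\pm_i\,e^j\wedge e^k),$$

where $\alpha_i=c_i\bigl(\dot\kappa+(h_i-h_1)\kappa\bigr)$ and $\beta_i=(2n_ic_i+p_jc_k+p_kc_j)\kappa$. Explicitly,

$$\beta^+_i=(6w-4,\ 6w-4,\ 4-8w)\,\kappa_+,\qquad\beta^-_i=(4,\ 4,\ -4-4w)\,\kappa_- .$$

The Weyl part of $DL^\pm$ is measured by $(\alpha_1\pm\beta_1)-(\alpha_3\pm\beta_3)$. After a constant rescaling of $K$, condition (a) becomes

$$\dot\kappa_++(6w-4)\kappa_+=24w(1-w),\qquad\dot\kappa_-=4\kappa_- .$$

The homogeneous solution $w^{-2}(1-w)^{-1}$ of the first equation is unbounded at the centre. Hence

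$$\kappa_+=\frac{(1-w)(1+2w+3w^2)}{w^2},\qquad\kappa_-=\ell(t)\,\frac{(1-w)^2}{w^2}\tag{18}$$

for some smooth function $\ell$.

To eliminate $S$ and $V$, define for any tensor $Y=\mathrm{diag}(Y_0,Y_1,Y_1,Y_3)$

$$u=Y_3-Y_1,\qquad z=Y_3-Y_0,\qquad J(Y)=\dot u+(2-4w)u-2(1-w)z .$$

Note that $J$ ignores multiples of the metric. The structure equations show that $2\nabla_{[a}Y_{b]c}$ is the double form

$$r^{-1}\sum_i\Bigl[\bigl(\dot Y_i+h_i(Y_i-Y_0)\bigr)e^0\wedge e^i-c_i\,w\,u\;e^j\wedge e^k\Bigr]\otimes e^i .$$

Its trace-free anti-self-dual part has the form of $L^-$ in (17), with coefficient $-J(Y)/6$. By (b), $J(S)$ is therefore a constant multiple of $\partial_t\kappa_-$.

The trace-free Ricci part of $DL^\pm$ is diagonal. Up to a non-zero constant, it has $(u,z)=(a_3-a_1,\,-2a_1)$, where $a_i=r^{-2}(\alpha_i\mp\beta_i)$. Using (18) we obtain:

| $Y$ | $u$ | $z$ | $J(Y)$ |
|---|---|---|---|
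| $\nabla_{(a}V_{b)}$ | $-2(1-w)v$ | $-\dot v-2(1-w)v$ | $0$ |
| Ricci part of $DL^-$ | $-8\ell(1-w)(2+w)$ | $-16\ell(1-w)$ | $0$ |
| Ricci part of $DL^+$ | $12w^3+8w^2-4w-16$ | $24w^3-8w-16$ | $24w(1-w)^2(2+3w)$ |

Applying $J$ to (c) now gives

$$w(1-w)^2(2+3w)=\text{const}\cdot\ell''(t)\,\frac{(1-w)^2}{w^2}.$$

This is impossible, because $w^3(2+3w)$ is not constant on any interval. The sign of $dt^2$ affects only the constants in the argument.

**Theorem 5.** *The Weyl tensor of the five-dimensional vacuum metric (16) has no smooth Lanczos potential in any neighbourhood of a point with $w=1$. The same holds for the positive definite metric obtained by reversing the sign of $dt^2$.*

## 6. Discussion.

We first compare these results with earlier work.

• The classical problem has three regimes, for analytic metrics. The Weyl tensor always has a local Lanczos potential for $n=4$. It has one generically, but not always, for $n=5$. It generically has none for $n\ge6$. Theorems 4 and 5 close the two cases left open in [7], and Theorem 4 strengthens the result of [7] from special metrics to generic ones.

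• Theorem 1 is consistent with [6], where the five-dimensional constraints were derived for $C_{abcd}=0$, so that $\Phi_\xi=0$. It is also consistent with Theorem 5, since for (16) every anti-self-dual 2-form satisfies $F\cdot C=0$.

• Theorem 2 with $m=2$ determines the status of the remark in [2]. Without the cyclic identities, the five-dimensional problem has an obstruction for every metric: the 4-form $U_{[abcd]}$ must be closed. For generic analytic metrics this is the only obstruction.

• The hypotheses of Theorem 1 and Corollary 2:1 involve only the Weyl tensor at one point. They are conformally invariant and place no restriction on the Ricci tensor.

Next we note what has not been proved.

• As in [5], existence is local and analytic. Whether Theorem 1 holds for smooth data remains open.

• The dimensions $2m+2\le n\le3m-1$ lie between Theorems 2 and 3 and are undecided. This range is empty for Weyl candidates; its first case is that of $(3,3)$-forms in eight dimensions.

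• The polynomial in Theorem 4 has not been computed, and Theorem 5 makes no claim about points away from the centre.

## References.

1. Lanczos, C. (1962). The splitting of the Riemann tensor. *Rev. Mod. Phys.*, **34**, 379.

2. Bampi, F. and Caviglia, G. (1983). Third-order tensor potentials for the Riemann and Weyl tensors. *Gen. Rel. Grav.*, **15**, 375.

3. Illge, R. (1988). On potentials for several classes of spinor and tensor fields in curved space-times. *Gen. Rel. Grav.*, **20**, 551.

4. Andersson, F. and Edgar, S. B. (2001). Existence of Lanczos potentials and superpotentials for the Weyl spinor/tensor. *Class. Quantum Grav.*, **18**, 2297.

5. Edgar, S. B. (2004). Proofs of existence of local potentials for trace-free symmetric 2-forms using dimensionally dependent identities. arXiv:gr-qc/0407002.

6. Edgar, S. B. and Höglund, A. (2000). The Lanczos potential for Weyl-candidate tensors exists only in four dimensions. *Gen. Rel. Grav.*, **32**, 2307. arXiv:gr-qc/9711022.

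7. Edgar, S. B. and Höglund, A. (2002). The non-existence of a Lanczos potential for the Weyl curvature tensor in dimensions $n\ge7$. arXiv:gr-qc/0202081.

8. Edgar, S. B. and Senovilla, J. M. M. (2004). A local potential for the Weyl tensor in all dimensions. arXiv:gr-qc/0408071.

9. Edgar, S. B. and Senovilla, J. M. M. (2005). A weighted de Rham operator acting on arbitrary tensor fields and their local potentials. arXiv:math/0505538.

10. Pommaret, J.-F. (2018). Homological solution of the Riemann–Lanczos and Weyl–Lanczos problems in arbitrary dimension. arXiv:1803.09610.

11. Howe, R. (1989). Remarks on classical invariant theory. *Trans. Amer. Math. Soc.*, **313**, 539.

12. Yang, C. N. and Zhang, S. C. (1990). $SO_4$ symmetry in a Hubbard model. *Mod. Phys. Lett. B*, **4**, 759.

13. Bochnak, J., Coste, M. and Roy, M.-F. (1998). *Real Algebraic Geometry*. Springer.

14. Sorkin, R. D. (1983). Kaluza–Klein monopole. *Phys. Rev. Lett.*, **51**, 87.

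15. Gross, D. J. and Perry, M. J. (1983). Magnetic monopoles in Kaluza–Klein theories. *Nucl. Phys. B*, **226**, 29.
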